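# Minimax sparse sufficient dimension reduction under an arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sufficient dimension reduction seeks a few linear combinations of the predictors that retain all their information about a response. We determine how much information is lost when these combinations are estimated, with no linearity, constant variance, coverage, eigenvalue or density condition. Suppose the regression depends on $d$ combinations of $s$ out of $p\ge n$ predictors through a link of smoothness $\alpha$. The minimax loss of information is then

$$
\frac{s\log p}{n}+\Big(\frac{\sqrt{s\log p}}{n}\Big)^{4\alpha/(4\alpha+d)}+n^{-2\alpha/d},
$$

up to constants in the first two terms and a factor $(\log n)^{2\alpha/d}$ in the third. The third term can matter only when $d>4\alpha$. Both nonparametric terms vanish polynomially faster than the error of estimating the link. Our estimator adapts to $\alpha$, satisfies an oracle inequality under every distribution, and leads to a variable selection rule with the oracle property when $p>n$.

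## 1. Introduction

Suppose we observe $n$ independent copies of $(\mathbf x,y)$, with $\mathbf x\in\mathbb R^p$, and wish to study how $y$ depends on $\mathbf x$. Sufficient dimension reduction (SDR) looks for a $p\times d$ matrix $B$ such that

$$
y\perp\!\!\!\perp \mathbf x\mid B^T\mathbf x ,
$$

so that the analysis can continue with $B^T\mathbf x$ [Cook (1998)]. When only $s$ rows of $B$ are nonzero, the reduction also selects variables.

Inverse regression methods [Li (1991), Cook and Weisberg (1991)] estimate $B$ without estimating the regression. They need linearity or constant variance conditions on $\mathbf x$, and a coverage condition on the signal. Smoothing and semiparametric methods [Xia (2007), Dalalyan, Juditsky and Spokoiny (2008), Fukumizu, Bach and Jordan (2009), Ma and Zhu (2012)] dispense with linearity. Their theory uses regularity and identifiability conditions instead, usually with $p$ fixed.

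Chen, Zou and Cook (2010) combined reduction and selection in a single coordinate-independent estimator. They proved its oracle property for fixed $p$ and raised the question of $p>n$. Minimax rates in high dimensions have since been found for sliced inverse regression [Tan, Shi and Yu (2020), Lin et al. (2021)], again under linearity and coverage. With a general design, one can fit the whole regression and keep the fitted directions [Alquier and Biau (2013), Baraud and Birgé (2014), Steffen (2023)]. The resulting guarantee includes the error $n^{-2\alpha/(2\alpha+d)}$ of estimating the link [Stone (1982)].

This leaves a basic question. If we assume only that a sparse reduction with a smooth link exists, how well can it be found, and is finding it easier than estimating the regression? We answer it using the loss of information that defines SDR. The minimax loss is the rate displayed in the abstract, and the reduction is strictly easier than the regression whenever $s\log p=o(n^{d/(2\alpha+d)})$. For example, let $\alpha=d=2$, with $s$ bounded and $p$ polynomial in $n$. The regression has squared error of order at least $n^{-2/3}$, whereas the reduction loses $n^{-4/5}(\log n)^{2/5}$, however the predictors are distributed.

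Several earlier ideas enter. The middle term is a testing rate [Ingster and Suslina (2003)], and its analogue for variable selection in white noise is due to Comminges and Dalalyan (2012). Losses of our kind underlie the feature selection method of Azadkia and Chatterjee (2021) and the order determination method of Yu et al. (2026). Our estimator uses selection by pairwise tests [Birgé (2006)], difference sequences [Hall, Kay and Titterington (1990)], quadratic forms with zero diagonal [Kline, Saggio and Sølvsten (2020)] and an elimination step modeled on Beck and Fiala (1981). The lower bound uses Chebyshev moment matching as in Wu and Yang (2019). Interpolation at nearby design points and signed corrections of priors were used for variance estimation under rough designs by Aronow and Lopatto (2026); see also Dobriban et al. (2026).

Section 2.1 defines the loss. Sections 2.2–2.4 construct the estimator, Section 2.5 states the theorems, and Section 2.6 treats tuning. Section 3 discusses limitations. Proofs are in the Appendix.

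## 2. Theory and methodology

### 2.1. Motivation: Loss of information

Let $\psi(y)$ take values in the unit ball of a separable Hilbert space $\mathbb H$, and put $m(\mathbf x)=E\{\psi(y)\mid\mathbf x\}$. The information lost by a measurable map $f$ is

$$
\ell(f)=E\big\|m(\mathbf x)-E\{m(\mathbf x)\mid f(\mathbf x)\}\big\|^2 .
$$

It is the increase in the least possible squared error for predicting $\psi(y)$ when $\mathbf x$ is replaced by $f(\mathbf x)$. We write $\ell(B)$ when $f(\mathbf x)=B^T\mathbf x$. This depends only on the span of $B$ and is at most one.

If $\psi(y)=y\in[-1,1]$, then $\ell(B)=0$ expresses sufficiency for the mean. If $\psi(y)=1\{y\le\cdot\}$, regarded as an element of $L^2$ of the standard normal law, then $\ell(B)=0$ is equivalent to $y\perp\!\!\!\perp\mathbf x\mid B^T\mathbf x$.

Unlike the projection distance $D(B,B_0)=\|P_B-P_{B_0}\|_{\rm op}$, this loss remains meaningful when directions are weak or predictors are redundant. In the classical setting it controls that distance.

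**Proposition 1.** *Let $\mathbf x\sim N(0,I_p)$, and let $m$ be a function of $B_0^T\mathbf x$, where $B_0$ has rank $d$. Let $\gamma$ be the infimum of $\ell(I_p-vv^T)$ over unit vectors $v\in\operatorname{span}(B_0)$. Then $\ell(B)\ge\gamma D^2(B,B_0)$ for every $B$ of rank at most $d$.*

We use the Hölder class $\mathcal C_k(\alpha,L)$, with $L\ge1$. It consists of the maps $g:[0,1]^k\to\mathbb H$ whose derivatives up to order $\lceil\alpha\rceil-1$ are bounded by $L$, those of the highest order being Hölder with exponent $\alpha-\lceil\alpha\rceil+1$ and constant $L$.

### 2.2. A differencing matrix for arbitrary designs

Fix a maximal dimension $d$ and a polynomial degree $r$, and put $G=\binom{d+r}{r}+1$. Throughout, $n\ge3$ and $0<\alpha\le r+1$. Real matrices act on $\mathbb H^n$ in the natural way.

**Proposition 2.** *For any $u_1,\dots,u_n\in[0,1]^k$, with $k\le d$, and any $b\in[0,1]^n$, there is a matrix $W=W(u,b)$ with $n$ columns such that:*

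1. *$(W^TW)_{ii}=b_i$ for every $i$;*
2. *$\|W\|_{\rm op}^2\le G$;*
3. *for every $g\in\mathcal C_k(\alpha,L)$, the vector $\mathbf g=(g(u_i))_{i\le n}$ satisfies*
$$
\|W\mathbf g\|^2\le CL^2\big(n^{1-2\alpha/k}+\log n\big).
$$

*The matrix does not depend on $\alpha$ or $L$, and $C$ depends only on $d,r,\alpha$.*

Thus $W$ nearly annihilates smooth functions while giving each observation exactly a prescribed weight. The points may be tied, clustered or confined to a lower-dimensional set.

### 2.3. Design-free sparse estimation

We first consider any fixed family $\mathcal F$ of $N$ maps $f:\mathbb R^p\to[0,1]^{k(f)}$, with $1\le k(f)\le d$. Put $t=\log(nN)$ and $\boldsymbol\psi=(\psi(y_i))_{i\le n}$. Write $W(f,b)$ for the matrix of Proposition 2 at the points $f(\mathbf x_i)$, and let $W_f=W(f,(1,\dots,1))$.

Each candidate $f$ is challenged by every $f'\in\mathcal F$ at every level $j=0,\dots,\lceil2\log_2n\rceil$. Divide $[0,1]^{k(f')}$ into $K=2^{jk(f')}$ dyadic cubes. Let $V\subset\mathbb R^n$ consist of the vectors $(\pi(f'(\mathbf x_i)))_{i\le n}$, where $\pi$ is a polynomial of degree at most $r$ on each cube. Let $\Pi$ be the orthogonal projection onto $W_fV$, and define

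$$
b_i=(W_f^T\Pi W_f)_{ii}\in[0,1],\qquad W'=W(f',b),
$$

$$
T(f,f',j)=\|\Pi W_f\boldsymbol\psi\|^2-\|W'\boldsymbol\psi\|^2 .
$$

The first term measures how much of the differenced response is explained by $f'$. The second has the same diagonal, so it cancels the noise variances exactly, under any heteroscedasticity. If $f$ is sufficient with a smooth link, the first term contains almost no signal. If $f'$ is, the second contains almost none.

Our criterion and estimator are

$$
S(f)=\frac1n\max_{f',j}\Big[T(f,f',j)-\kappa\big(\sqrt{Kt}+t\big)\Big]_+,
\qquad \hat f\in\arg\min_{f\in\mathcal F}S(f).
$$

For sparse linear reduction, let $s\le\min(n,p)$. Let $\mathcal B$ consist of the matrices with $p$ rows, between $1$ and $d$ columns, at most $s$ nonzero rows, and entries in $[-n,n]$. Let $\mathcal B^\circ$ be the subset with entries in $n^{-3}\mathbb Z$. Put $f_B(\mathbf x)=\Phi(B^T\mathbf x)$, where the standard normal distribution function acts coordinatewise, so that $\ell(f_B)=\ell(B)$. We take $\mathcal F=\{f_B:B\in\mathcal B^\circ\}$ and call the minimizer $\hat B$. Since $N\le d\,p^s(3n^4)^{sd}$, we have $t\le Cs\log(np)$.

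### 2.4. Algorithm

The matrix $W(u,b)$ is built one row at a time. Give index $i$ the initial budget $b_i$, and put $j_0=\lceil k^{-1}\log_2n\rceil$. For $j=j_0,j_0-1,\dots,0$, visit each dyadic cube of side $2^{-j}$. While the cube contains at least $G$ indices with positive remaining budget, do the following.

1. Take $G$ such indices. Find $v\ne0$, supported on them, with $\sum_iv_i\pi(u_i)=0$ for all polynomials $\pi$ of degree at most $r$. This is possible because $G$ exceeds the dimension of the polynomial space.
2. Multiply $v$ by the largest factor for which each $v_i^2$ is at most the remaining budget of $i$.
3. Append $v^T$ to $W$ and subtract $v_i^2$ from each budget.

Each pass exhausts a budget, so the procedure stops. After level $0$, fewer than $G$ budgets remain positive. For each of them append the corresponding coordinate vector, multiplied by the square root of that budget. All choices are made by fixed measurable rules.

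### 2.5. Minimax rate and oracle property

Define

$$
\rho_k(t)=\frac tn+\Big(\frac{\sqrt t}{n}\Big)^{4\alpha/(4\alpha+k)}+n^{-2\alpha/k}.
$$

We take $\kappa\ge\kappa_0$, where $\kappa_0$ depends only on $G$. Unless otherwise stated, constants depend only on $d,r,\kappa,\alpha$. The first theorem makes no assumption on the distribution of the data.

**Theorem 1.** *Let $(\mathbf x,y)$ have any distribution. Fix $f_0\in\mathcal F$, with $k=k(f_0)$, and $g\in\mathcal C_k(\alpha,L)$. Put*

$$
R=E\|m(\mathbf x)-g(f_0(\mathbf x))\|^2+L^2\rho_k(t).
$$

*With probability at least $1-C/n$,*

$$
S(f_0)\le CR\qquad\text{and}\qquad \ell(f)\le C\{S(f)+R\}\quad\text{for all }f\in\mathcal F .
$$

*Consequently, $E\,\ell(\hat f)\le C\inf_{f_0,L,g}R$.*

The maps need not be linear, and none of them needs to be sufficient.

Let $\mathcal P_k$ be the class of laws for which $\max_jEx_j^2\le n$ and $m=g\circ f_{B_0}$, for some $g\in\mathcal C_k(\alpha,L)$ and some $B_0\in\mathcal B$ with $k$ columns. The moment bound and the bound on the entries only fix the units needed to round $B_0$. When $B_0^T\mathbf x$ is bounded, the map $\Phi$ affects only the value of $L$.

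**Theorem 2.** *Fix $d,\alpha,L$ and a nonconstant $\psi$. Suppose that $p\ge n$, $d\le s\le\sqrt p$ and $H:=s\log p\le n$. For all sufficiently large $n$,*

$$
\sup_{\mathcal P_d}E\,\ell(\hat B)\le C\bigg\{\frac Hn+\Big(\frac{\sqrt H}{n}\Big)^{4\alpha/(4\alpha+d)}+n^{-2\alpha/d}\bigg\},
\tag{2.1}
$$

*and every estimator $\check B$ with at most $d$ columns, sparse or not, satisfies*

$$
\sup_{\mathcal P_d}E\,\ell(\check B)\ge c\bigg\{\frac Hn+\Big(\frac{\sqrt H}{n}\Big)^{4\alpha/(4\alpha+d)}+(n\log n)^{-2\alpha/d}\bigg\}.
\tag{2.2}
$$

*Here the constants may also depend on $L$ and $\psi$.*

There are three regimes.

| Size of $H=s\log p$ | Minimax loss |
|---|---|
| $H\ge n^{d/(2\alpha+d)}$ | of order $H/n$ |
| $n^{1-4\alpha/d}\le H\le n^{d/(2\alpha+d)}$ | of order $(\sqrt H/n)^{4\alpha/(4\alpha+d)}$ |
| $H<n^{1-4\alpha/d}$ | between orders $(n\log n)^{-2\alpha/d}$ and $n^{-2\alpha/d}$ |

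In the first two regimes the lower bound already holds for independent normal predictors, so an arbitrary unknown design costs only a constant. These are the only regimes when $d\le4\alpha$. The third lower bound uses designs with many small atoms.

We next select variables. Among the $B\in\mathcal B^\circ$ with $S(f_B)\le\lambda$, let $\tilde B$ have the fewest nonzero rows and, subject to that, the fewest columns. If there is no such $B$, put $\tilde B=\hat B$.

**Theorem 3.** *Suppose the law belongs to $\mathcal P_k$. Let $A$ be the set of nonzero rows of $B_0$, and put*

$$
\Delta=\min_{j\in A}E\|m(\mathbf x)-E\{m(\mathbf x)\mid\mathbf x_{-j}\}\|^2 .
$$

*There is a constant $C$ such that, if $CL^2\rho_k(t)\le\lambda<\Delta/C$, then with probability at least $1-C/n$:*

1. *the set of nonzero rows of $\tilde B$ is exactly $A$;*
2. *$\tilde B$ has at most $k$ columns and $\ell(\tilde B)\le C\lambda$.*

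On this event, any method applied to the selected predictors returns exactly what it would return if $A$ were known. Since the probability tends to one, it has the same limiting distribution. This gives the oracle property for $p>n$ with arbitrarily dependent predictors.

### 2.6. Choice of tuning parameters

The estimator $\hat B$ needs upper bounds $d$, $s$ and $r+1$ on the dimension, sparsity and smoothness, together with the constant $\kappa$. It uses neither $\alpha$, $L$ nor the true dimension $k$. The threshold $\lambda$ is needed only for selection. If $\Delta$ is bounded away from zero and $s\log(np)=o(n)$, any sequence $\lambda\to0$ that decreases slowly enough will do.

## 3. Discussion

The usual conditions on the predictors are not needed for finding a nearly sufficient reduction at the optimal rate. Nor must one pay the error of estimating the link.

Some questions remain. Our bounds differ in the third regime by $(\log n)^{2\alpha/d}$, which is less than $\sqrt{\log n}$. The estimator searches a grid, and so runs in polynomial time only for bounded $s$ and $d$; we make no claim about practical computation. Finally, $\ell$ allows any link after reduction, as the definition of sufficiency does. The theorems do not assert that the link given $\hat B^T\mathbf x$ is smooth, or that $D(\hat B,B_0)$ is of order $n^{-1/2}$.

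## Appendix

We use Bernstein's inequality in the following form. If $Z_i\in[0,b]$ are i.i.d., then with probability at least $1-2e^{-3t}$,

$$
\tfrac12nEZ_1-Cbt\le\sum_iZ_i\le2nEZ_1+Cbt .
\tag{A.1}
$$

We also use a consequence of the Hermite expansion [Gebelein (1941)]. If $U,U'$ are jointly standard normal with correlation $\varrho\ge0$, and $F(U)$ is centered and square integrable, then

$$
E\langle F(U),F(U')\rangle\le\varrho E\|F(U)\|^2,\qquad
E\|E\{F(U)\mid U'\}\|^2\le\varrho^2E\|F(U)\|^2 .
\tag{A.2}
$$

**Proof of Proposition 1.** Assume $D=D(B,B_0)>0$. There is a unit vector $w\perp\operatorname{span}(B)$ with $\|P_{B_0}w\|=D$. Put $v=P_{B_0}w/D$, and obtain $\mathbf x'$ from $\mathbf x$ by independently resampling its component along $w$. Then

$$
\ell(B)\ge\ell(I_p-ww^T)=\tfrac12E\|m(\mathbf x)-m(\mathbf x')\|^2 .
$$

Within $\operatorname{span}(B_0)$, the two vectors agree in the directions orthogonal to $v$ and have correlation $1-D^2$ along $v$. Condition on the common components and apply (A.2). The last display is then at least $D^2\ell(I_p-vv^T)$. ∎

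**Proof of Proposition 2.** Every budget is spent completely, which gives (1). Each row has at most $G$ nonzero entries, so Cauchy–Schwarz gives

$$
\|Wz\|^2\le G\sum_ib_i\|z_i\|^2\le G\|z\|^2 .
$$

This proves (2).

After level $j+1$, each of its cubes contains fewer than $G$ positive budgets. The rows created at level $j$ therefore have total squared norm at most $G2^{(j+1)k}$. This also holds at level $j_0$, because $n\le2^{j_0k}$. A row $v$ created at level $j$ annihilates the Taylor polynomial of $g$ on its cube, so

$$
\Big\|\sum_iv_ig(u_i)\Big\|^2\le CL^22^{-2j\alpha}\|v\|^2 .
$$

The final rows contribute at most $GL^2$. Hence

$$
\|W\mathbf g\|^2\le CL^2\sum_{j=0}^{j_0}2^{j(k-2\alpha)}\le CL^2\big(n^{1-2\alpha/k}+\log n\big).\qquad∎
$$

**Lemma 1.** *Let $z_1,\dots,z_n$ be independent elements of the unit ball of $\mathbb H$. Let $F$ be a fixed matrix with $\|F\|_{\rm op}^2\le G$, and put $\mu=E\|Fz\|^2$. For $t\ge1$, with probability at least $1-4e^{-3t}$,*

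$$
\big|\|Fz\|^2-\mu\big|\le C_G\big(\sqrt{\mu t}+t\big).
$$

**Proof.** We use the convex distance inequality of Talagrand (1995) in this form. Suppose that, for each point $z$ of a product probability space, there is $a(z)\in[0,\infty)^n$ with $\|a(z)\|\le\sigma$ and

$$
h(z)\le h(z')+\sum_ia_i(z)1\{z_i\ne z_i'\}\quad\text{for all }z'.
$$

Then $\Pr(|h-\operatorname{med}h|>u)\le4e^{-u^2/(4\sigma^2)}$.

The function $h(z)=\|Fz\|$ is convex and $\sqrt G$-Lipschitz. Taking $a_i(z)$ to be twice the norm of the $i$th component of a subgradient gives $\sigma=2\sqrt G$. Integrating the tail bound yields $|\operatorname{med}h-\sqrt\mu|\le C_G$. Thus $|h-\sqrt\mu|\le C_G\sqrt t$ with the stated probability, and the lemma follows. ∎

**Proof of Theorem 1.** Write $\mathbf m=(m(\mathbf x_i))_{i\le n}$. We apply Lemma 1 and (A.1) a total of $O(N^2\log n)$ times. Since $e^{-3t}=(nN)^{-3}$, all the resulting bounds hold together with probability at least $1-C/n$.

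*Step 1: the test statistics.* Fix $(f,f',j)$ and condition on the predictors. Put $a=\|\Pi W_f\mathbf m\|$ and $a'=\|W'\mathbf m\|$. Because the two quadratic forms have the same diagonal,

$$
E\|\Pi W_f\boldsymbol\psi\|^2=a^2+q,\qquad E\|W'\boldsymbol\psi\|^2=a'^2+q,
$$

where

$$
q=\sum_ib_iE\{\|\psi(y_i)-m(\mathbf x_i)\|^2\mid\mathbf x_i\}
\le\operatorname{tr}(W_f^T\Pi W_f)\le G\operatorname{rank}(\Pi)\le G^2K .
$$

Applying Lemma 1 to both forms gives

$$
\big|T(f,f',j)-(a^2-a'^2)\big|\le\tfrac12(a^2+a'^2)+\kappa_0\big(\sqrt{Kt}+t\big),
\tag{A.3}
$$

with $\kappa_0$ depending only on $G$. Since $a\le\|W_f\mathbf m\|$, it follows that

$$
nS(f)\le\tfrac32\|W_f\mathbf m\|^2 .
\tag{A.4}
$$

*Step 2: differencing retains the lost information.* Fix $f$ and condition only on $f(\mathbf x_1),\dots,f(\mathbf x_n)$. Then $W_f$ is fixed and the $m(\mathbf x_i)$ are independent. Let $v_i\in[0,1]$ be their conditional variances. Since $W_f^TW_f$ has unit diagonal, the conditional mean of $\|W_f\mathbf m\|^2$ is at least $\sum_iv_i$. Unconditionally, the $v_i$ are i.i.d. with mean $\ell(f)$. Lemma 1 and (A.1) give

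$$
\|W_f\mathbf m\|^2\ge\tfrac14n\ell(f)-Ct .
\tag{A.5}
$$

*Step 3: the candidate $f_0$.* Put $\mathbf g=(g(f_0(\mathbf x_i)))_{i\le n}$. By (A.1), $\|\mathbf m-\mathbf g\|^2\le CnR$. Proposition 2 and $\log n\le t$ then imply, simultaneously for all $b\in[0,1]^n$,

$$
\|W(f_0,b)\mathbf m\|^2\le2G\|\mathbf m-\mathbf g\|^2+2\|W(f_0,b)\mathbf g\|^2\le CnR .
\tag{A.6}
$$

Together with (A.4), this proves $S(f_0)\le CR$.

*Step 4: challenging $f$ by $f_0$.* Take $f'=f_0$, and let $j\ge0$ be the least integer with $2^j\ge(n/\sqrt t)^{2/(4\alpha+k)}$. This is an allowed level, and

$$
2^{-2j\alpha}+\frac{\sqrt{Kt}+t}{n}\le C\rho_k(t).
$$

Let $\mathbf g_j$ be the vector obtained from the piecewise Taylor approximation of $g$ at level $j$. Then $\|\mathbf m-\mathbf g_j\|^2\le CnR$ and $(I-\Pi)W_f\mathbf g_j=0$. Therefore

$$
a^2=\|W_f\mathbf m\|^2-\|(I-\Pi)W_f(\mathbf m-\mathbf g_j)\|^2\ge\|W_f\mathbf m\|^2-CnR .
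$$

Also $a'^2\le CnR$ by (A.6). From (A.3) and (A.5),

$$
nS(f)\ge\tfrac12a^2-\tfrac32a'^2-2\kappa\big(\sqrt{Kt}+t\big)\ge\tfrac18n\ell(f)-CnR .
$$

This is the second assertion. The bound in expectation follows from $S(\hat f)\le S(f_0)$, $\ell\le1$ and $R\ge1/n$. ∎

**Proof of (2.1).** Consider a law in $\mathcal P_k$, and round the entries of $B_0$ toward zero to obtain $B_0^\circ\in\mathcal B^\circ$. Each coordinate of $(B_0-B_0^\circ)^T\mathbf x$ has $L^2$ norm at most $sn^{-3}\sqrt n\le1/n$. The map $g\circ\Phi$ is Hölder with exponent $\min(\alpha,1)$ and constant $CL$. Hence

$$
E\|m(\mathbf x)-g(f_{B_0^\circ}(\mathbf x))\|^2\le CL^2n^{-2\min(\alpha,1)}\le CL^2\rho_k(t).
\tag{A.7}
$$

Apply Theorem 1 with $k=d$, noting that $t\le CH$ when $p\ge n$. ∎

For the lower bound, restrict $y$ to two values at which $\psi$ differs, and code them as $\pm1$. Then $m$ is a fixed nonconstant affine function of $E(y\mid\mathbf x)$, so it suffices to treat $\psi(y)=y$. We bound the risk below by each term of (2.2) separately.

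**Proof of (2.2): the first two terms.** Let $\mathbf x=(z,w)\sim N(0,I_p)$, with $z\in\mathbb R^{d-1}$ and $w\in\mathbb R^{p'}$. Here $p'=p-d+1$, and we put $s'=s-d+1\ge s/d$.

Let $l=\lfloor s'/(8d)\rfloor+1$. The fraction of $s'$-subsets of $\{1,\dots,p'\}$ that share at least $l$ elements with a given one is at most

$$
\binom{s'}{l}\Big(\frac{s'}{p'}\Big)^l\le\Big(\frac{16ed}{\sqrt p}\Big)^l\le p^{-l/3}
$$

for large $n$. Greedy selection and normalization of the indicator vectors give a set $\mathcal V$ of $s'$-sparse unit vectors. It satisfies $\log|\mathcal V|\ge H/(24d^2)$, and its pairwise inner products lie in $[0,1/(8d)]$.

For any subspace $\mathcal E$ of dimension at most $d$, fewer than $4d$ members of $\mathcal V$ satisfy $\|P_{\mathcal E}v\|^2\ge1/2$. Indeed, the Gram matrix of $4d$ members has norm at most $3/2$, so their squared projections sum to at most $3d/2$.

Fix a nonzero smooth function $\chi$, compactly supported in $(0,1)^d$, with $|\chi|\le1$ and with integral zero in its last coordinate. For an integer $M\ge1$, signs $\sigma_c$ and $0<\theta\le\theta_0$, put

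$$
g_\sigma(u)=\theta M^{-\alpha}\sum_{c\in\{0,\dots,M-1\}^d}\sigma_c\chi(Mu-c),
\qquad
m=g_\sigma\big(\Phi(z),\Phi(v^Tw)\big).
$$

These laws belong to $\mathcal P_d$ when $\theta_0$ is small, and $\varepsilon:=Em^2=\theta^2M^{-2\alpha}\int\chi^2$.

Let $\mathcal E$ be the span of the last $p'$ coordinates of the columns of $\check B$. Then $\check B^T\mathbf x$ is a function of $(z,P_{\mathcal E}w)$. Given $z$, the function $m$ is centered, so (A.2) gives

$$
\ell(\check B)\ge\varepsilon\big(1-\|P_{\mathcal E}v\|^2\big).
\tag{A.8}
$$

Let $Q_v$ be the law of the sample, averaged over independent uniform signs. Let $Q_0$ be its law when $m=0$. The likelihood ratio of one observation is $1+ym(\mathbf x)$. Convexity gives $\mathrm{KL}(Q_v,Q_0)\le n\varepsilon$. With $K=M^d$, we also have

$$
1+\chi^2(Q_v,Q_0)=E\Big(1+\frac\varepsilon K\sum_c\sigma_c\sigma_c'\Big)^n
\le\cosh^K(n\varepsilon/K)\le e^{n^2\varepsilon^2/(2K)},
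$$

so $\mathrm{KL}(Q_v,Q_0)\le n^2\varepsilon^2/(2K)$.

Make either of the choices

$$
M=1,\quad\theta=\theta_0\sqrt{H/n},
\qquad\text{or}\qquad
M=\big\lceil(n/\sqrt H)^{2/(4\alpha+d)}\big\rceil,\quad\theta=\theta_0 .
$$

In both cases the divergence is at most $\theta_0^2H$, and $\varepsilon$ has the order of the corresponding term of (2.2).

Draw $v$ uniformly from $\mathcal V$. By Fano's inequality for lists, a data-dependent list of at most $4d$ vectors contains $v$ with probability at most

$$
\frac{\theta_0^2H+\log2}{\log\{|\mathcal V|/(4d)\}} .
$$

This is at most $1/2$ for small $\theta_0$ and large $n$. By (A.8), the risk is at least $\varepsilon/4$. ∎

**Proof of (2.2): the third term.** If $d\le2\alpha$, this term is smaller than $H/n$. Assume that $d>2\alpha$. We construct two priors under which different sets of $d$ predictors are sufficient, although the samples are indistinguishable.

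*Step 1: blocks and states.* Let $\nu$ be the uniform probability on $Z=[1/4,3/4]^{2d}$, and write its points as $z=(v,v')$. Divide $[0,1]^d$ into $K=M^d$ equal cubes with lower corners $c$, and put $\theta=\theta_0M^{-\alpha}$. We take $\mathbf x=(u,u',0,\dots,0)$. Block $c$ consists of the points

$$
(u,u')=(c+v/M,\ c+v'/M),\qquad (v,v')\in Z .
$$

A *state* is a pair $(\mu,\varphi)$, where $\mu$ is a finite measure on $Z$ and $\varphi:Z\to[-1,1]$. Assigning a state to each block, with positive total mass, defines a law $P$. Under $P$, the distribution of $\mathbf x$ is proportional to the sum of the block measures, and $m=\theta\varphi$ on each block.

A state has *type 0* if $\varphi(z)=F(v)$ for $\mu$-almost every $z$, where $F$ is smooth, compactly supported in $(0,1)^d$, and has $\alpha$-Hölder norm at most a fixed constant $C_1$. It has *type 1* if the same holds with $F(v')$. If all blocks have a common type, then $m$ is an $\alpha$-Hölder function of $u$ alone or of $u'$ alone. Since $\Phi^{-1}$ is smooth on $\Phi([0,1])$, we have $P\in\mathcal P_d$ when $\theta_0$ is small.

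We use two kinds of states. The *main states* of type $b\in\{0,1\}$ are $(\beta\nu,\pm\chi_b)$, where

$$
\chi_0(z)=\sin(\omega\|v\|^2),\qquad \chi_1(z)=\sin(\omega\|v'\|^2).
$$

The constant $\omega$ and the mass $\beta$ are chosen below.

For the *atomic states*, take $q\ge2$ points $z_i\in Z$, with distinct $v_i$ and distinct $v_i'$. Put

$$
h_i=\tfrac14\min_{l\ne i}\min\big(\|v_i-v_l\|_\infty,\|v_i'-v_l'\|_\infty\big),
\qquad \tau_i=h_i^\alpha .
$$

Given masses $w_i\ge0$ and signs $e_i$, let $\mu=\sum_iw_i\delta_{z_i}$ and $\varphi(z_i)=e_i\tau_i$. Such a state has **both** types. To see this, place smooth bumps of radius $h_i$ and height $e_i\tau_i$ at the $v_i$, or at the $v_i'$. Their supports are disjoint and lie inside $(0,1)^d$, so the Hölder norm is bounded independently of $q$.

We shall need

$$
I_q:=\int\prod_{i=1}^q\tau_i^{-1}\,d\nu^q\le C^qq! .
\tag{A.9}
$$

To prove it, use

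$$
\tau_i^{-1}\le4^\alpha\sum_{l\ne i}\big(\|v_i-v_l\|_\infty^{-\alpha}+\|v_i'-v_l'\|_\infty^{-\alpha}\big)
$$

and expand the product. There are at most $(2q)^q$ terms. Each is a product of kernels along the edges of a multigraph in which every component has exactly one cycle. Since $2\alpha<d$, each kernel is square integrable in either argument, uniformly in the other.

Integrate out the leaves successively. On each remaining cycle, integrate one vertex by Cauchy–Schwarz, and then integrate the resulting path. Each vertex costs a constant, so $I_q\le(Cq)^q$, which implies (A.9).

*Step 2: every projection fails on one type.* If $B$ has at most $d$ columns, there is a unit vector $\zeta=(\zeta_0,\zeta_1)\in\mathbb R^d\times\mathbb R^d$ with $B^T(\zeta,0)=0$. Put $b(B)=0$ if $\zeta$ can be chosen with $\|\zeta_0\|\ge\|\zeta_1\|$, and $b(B)=1$ otherwise. With $b=b(B)$, we may thus assume $\|\zeta_b\|^2\ge1/2$.

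The function $\bar m=E(m\mid B^T\mathbf x)$ has a version bounded by $\theta$ and constant along lines in direction $\zeta$. Along such lines the phase of $\chi_b$ has second derivative at least $\omega$. Van der Corput's lemma [Stein (1993), Chapter VIII] states that $|\int_Ie^{i\phi}|\le8\omega^{-1/2}$ on any interval $I$ where $\phi''\ge\omega$. Since $Z$ is convex, integration along these lines gives, on every block,

$$
\Big|\int\chi_b\bar m\,d\nu\Big|\le C\theta\omega^{-1/2}.
$$

The same lemma shows that $\int\chi_b^2d\nu\to1/2$ as $\omega\to\infty$. We can therefore fix $\omega$, depending only on $d$, so that

$$
\int(m-\bar m)^2d\nu\ge\theta^2/4
\tag{A.10}
$$

on every block in a main state of type $b(B)$.

*Step 3: a signed mixture of atomic states.* Let $\mathsf P(\mu,\varphi)$ be the law of a Poisson process with intensity $\mu$, whose points carry independent $\pm1$ labels with mean $\theta\varphi$. Finite signed measures on configurations form a commutative Banach algebra under superposition, with the total variation norm. Its unit is the point mass at the empty configuration.

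For $|a|\le1$, let $\mathsf D(z,a)$ be the law of a single point at $z$ with label mean $\theta a$, minus this unit. Then $\|\mathsf D\|\le2$, the map $a\mapsto\mathsf D(z,a)$ is affine, and

$$
\mathsf P(\mu,\varphi)=\exp\Big\{\int\mathsf D(z,\varphi(z))\,\mu(dz)\Big\}.
$$

Averaging the two main states of type $b$ over a uniform sign $\sigma$ gives

$$
\mathsf M_b=\sum_{q\ge0}\frac{\beta^q}{q!}\,E_\sigma\int\prod_{i=1}^q\mathsf D\big(z_i,\sigma\chi_b(z_i)\big)\,d\nu^q .
\tag{A.11}
$$

The terms with $q=0$ and $q=1$ do not depend on $b$. For $q\ge2$, affinity gives

$$
\mathsf D\big(z_i,\sigma\chi_b(z_i)\big)=\sum_{e=\pm1}c_i(e)\,\mathsf D(z_i,e\tau_i),
\qquad
c_i(e)=\frac{1+e\sigma\chi_b(z_i)/\tau_i}{2},
\tag{A.12}
$$

and $\sum_e|c_i(e)|\le\tau_i^{-1}$.

We next approximate $\mathsf D$ by a signed mixture of Poisson laws. Put $J=\lceil3\log n\rceil$ and $I=[1/(20J),J/20]$. By the extremal growth property of Chebyshev polynomials, every polynomial $\pi$ of degree less than $J$ satisfies

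$$
|\pi(0)|\le\cosh\Big\{(J-1)\log\frac{J+1}{J-1}\Big\}\sup_I|\pi|\le4\sup_I|\pi| .
$$

By Hahn–Banach, there is a signed measure $\xi_0$ on $I$ with $\|\xi_0\|\le4$ and $\int\pi\,d\xi_0=\pi(0)$ for all such $\pi$. Define

$$
\xi(dw)=w^{-1}\xi_0(dw)-\Big(\int w^{-1}d\xi_0\Big)\delta_0(dw).
$$

Then

$$
\int w^k\,d\xi=1\{k=1\}\quad(0\le k\le J),\qquad
\|\xi\|\le160J,\qquad
\int w\,d|\xi|\le4 .
$$

Expanding the exponential shows that

$$
\Big\|\int e^{w\mathsf D(z,a)}\xi(dw)-\mathsf D(z,a)\Big\|
\le4\sum_{k>J}\frac{(J/20)^{k-1}2^k}{k!}=:\eta\le Cn^{-3}.
\tag{A.13}
$$

Define a signed measure on atomic states, indexed by $(q,z,e,w)$, by

$$
\Xi_b=\frac{\beta^q}{q!}\,E_\sigma\Big\{\prod_{i=1}^qc_i(e_i)\Big\}\,\nu^q(dz)\,\xi^q(dw),\qquad q\ge2,
$$

with counting measure on $q$ and $e$. Put $\Xi=\Xi_0-\Xi_1$. It has total mass zero, because $\xi$ does.

The atomic state $(q,z,e,w)$ has Poisson law $\prod_i\exp\{w_i\mathsf D(z_i,e_i\tau_i)\}$. Thus $\int\mathsf P\,d\Xi_b$ is the part $q\ge2$ of (A.11), after substituting (A.12) and replacing each factor by its approximation in (A.13). For $\eta\le1$, this replacement changes a product of $q$ factors by at most $q3^{q-1}\eta$.

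Choose $\beta=c_0/J$ with $c_0$ sufficiently small. From (A.9) we obtain

$$
\begin{aligned}
\|\Xi\|&\le2\sum_{q\ge2}(C\beta\|\xi\|)^q\le1,\\
\int\mu(Z)\,d|\Xi|&\le8\sum_{q\ge2}q(C\beta)^q\|\xi\|^{q-1}\le\beta,\\
\Big\|\mathsf M_0-\mathsf M_1-\int\mathsf P\,d\Xi\Big\|&\le2\eta\sum_{q\ge2}q3^{q-1}(C\beta)^q\le\eta .
\end{aligned}
\tag{A.14}
$$

*Step 4: the priors.* Let $\Lambda_b$ be the uniform law on the two main states of type $b$. The positive and negative parts of $\Xi$ have a common mass $\vartheta\le1/2$. Put

$$
\pi_0=\frac{\Lambda_0+\Xi^-}{1+\vartheta},\qquad
\pi_1=\frac{\Lambda_1+\Xi^+}{1+\vartheta}.
$$

Since atomic states have both types, $\pi_b$ is a probability on states of type $b$. It gives probability at least $2/3$ to main states, and its expected mass $\mu(Z)$ is at most $2\beta$. By (A.14), the two mixed Poisson laws differ by at most $\eta$.

Let $M$ be the least integer for which $K\beta\ge8n$, so that $K\asymp n\log n$. Under hypothesis $b$, draw the $K$ states independently from $\pi_b$ and observe the Poisson process on all blocks. The two laws of this process differ by at most $K\eta=o(1)$.

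Let $\Omega$ be the event that at least $K/2$ blocks are in main states, the total mass is at most $40K\beta$, and at least $n$ points are observed. The first condition forces total mass at least $4n$. Binomial and Poisson concentration, with Markov's inequality for the mass, give $\Pr(\Omega)\ge0.95-o(1)$ under both hypotheses.

When there are at least $n$ points, apply $\check B$ to $n$ of them chosen at random; otherwise put $\check B=0$. Given the states and the number of points, the chosen points are an i.i.d. sample from $P$. Since the two laws of the process are close, for some $b$ we have $b(\check B)=b$ with probability at least $1/2-o(1)$ under hypothesis $b$. On the intersection of this event with $\Omega$, (A.10) gives

$$
\ell(\check B)\ge\frac{(K/2)\beta}{40K\beta}\cdot\frac{\theta^2}{4}=\frac{\theta^2}{320}.
$$

This intersection has probability at least $0.4$ for large $n$. The maximum risk over $\mathcal P_d$ is therefore at least

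$$
c\theta^2=c\theta_0^2K^{-2\alpha/d}\ge c'(n\log n)^{-2\alpha/d}.
$$

This completes the proof of Theorem 2. ∎

**Proof of Theorem 3.** Apply Theorem 1 to $f_{B_0^\circ}$, using (A.7). With probability at least $1-C/n$, we have $S(f_{B_0^\circ})\le\lambda$, and every $B\in\mathcal B^\circ$ with $S(f_B)\le\lambda$ satisfies $\ell(B)\le C\lambda<\Delta$.

If row $j\in A$ of $B$ is zero, then $B^T\mathbf x$ is a function of $\mathbf x_{-j}$, and so $\ell(B)\ge\Delta$. Every accepted matrix therefore has nonzero rows throughout $A$. The accepted matrix $B_0^\circ$ has no nonzero rows outside $A$ and has $k$ columns. Both assertions follow from the minimality of $\tilde B$. ∎
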